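\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

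\title{Convex surfaces with prescribed spherical image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu discovered in 1974 that the spherical image of a complete convex hypersurface need not be convex, although its closure is. We determine which sets occur. In every dimension they are precisely the nearly convex $\sigma$-compact subsets of the sphere. The same two conditions characterize the domains and ranges of subdifferentials of convex functions, and of maximal monotone operators, which answers questions of Moffat, Moursi and Wang.

Hoisington recently observed that some spherical images are not attained by any smooth surface. Our second result identifies the exact obstruction in $\R^3$. A spherical image is attained by a $C^\infty$ convex surface if and only if the boundary points it contains can be covered by countably many smooth, possibly singular, curves lying in its closure.
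\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}
The spherical image of a convex hypersurface in $\R^{d+1}$ is the set of outer unit normals of its support hyperplanes. For a closed hypersurface it is the whole sphere. For an open one it was long taken for granted that the image is convex, see \cite[p.~25]{Bu}. Wu \cite{Wu} showed that this is false already for smooth surfaces in $\R^3$, and that only the closure has to be convex. A short proof of the latter fact in the smooth case was given by do Carmo and Lawson \cite{dCL}. The difficulty lies on the boundary of the image. A boundary normal can be attained only along an unbounded face, and otherwise it is merely approached at infinity. Wu's theorem does not say how these two possibilities can be distributed.

The same phenomenon is familiar in convex analysis. The set where a convex function has a subgradient lies between a convex set and its closure, but an example of Rockafellar \cite[\S 23]{R} shows that it can fail to be convex. Moffat, Moursi and Wang \cite{MMW} studied such sets. They asked which of them are domains of subdifferentials, and whether maximal monotone operators produce any others.

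Most recently Hoisington \cite{H} settled the case of \emph{closed} images: every closed convex subset of a hemisphere is attained, by a hypersurface of class $C^{1,1}$. He also showed that regularity matters. A closed convex subset of $\Sp^2$ with a dense set of corners is not the image of any smooth map, and hence not the spherical image of a smooth surface. Two problems remain, namely to describe the images which are not closed, and to describe those which are attained smoothly. We solve the first in all dimensions, and the second for surfaces in $\R^3$.

\subsection{Formal setting and main results}
By a \emph{convex hypersurface} we mean the boundary of a closed convex set $K\subsetneq\R^{d+1}$ with non-empty interior. Its spherical image is denoted by $G(K)$. The question is the following:

\smallskip
\emph{Given $G\subset\Sp^d$, when is $G=G(K)$ for some $K$, and when can $\p K$ be taken smooth?}

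\subsubsection{Conditions on the image}
\begin{defn}\label{def-nc}
A non-empty set $G\subset \Sp^d$ is \emph{nearly convex} if there is a closed convex cone $P$ with
$$\Sp^d\cap\ri P\subset G\subset P .$$
In this case $\overline G=\Sp^d\cap P$. A set $D\subset\R^d$ is nearly convex if $\ri(\conv D)\subset D$.
\end{defn}

A \emph{smooth curve} is a $C^\infty$ map defined on $\R$, whose derivative is allowed to vanish. A \emph{regular arc} in a set $Y$ is the image of a compact interval under a $C^\infty$ embedding of a larger open interval into $Y$. A compact set is \emph{thin} if its upper box dimension is zero. This means that for each $\delta>0$ it can be covered by $O(\e^{-\delta})$ balls of radius $\e$ as $\e\to0$.

\subsubsection{Main results}

\begin{AAA}
A non-empty set $G\subset \Sp^d$ is the spherical image of a convex hypersurface if and only if it is nearly convex and $\sigma$-compact. The hypersurface can then be chosen locally of class $C^{1,1}$. It can be chosen real analytic if and only if $G=\Sp^d\cap \ri P$.
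\end{AAA}

\begin{cor}\label{cor-sub}
For a non-empty set $D\subset\R^d$ the following are equivalent:
\begin{itemize}
\item[(a)] $D$ is nearly convex and $\sigma$-compact,
\item[(b)] $D$ is the range (or the domain) of the subdifferential of a proper lower semicontinuous convex function,
\item[(c)] $D$ is the range (or the domain) of a maximal monotone operator on $\R^d$.
\end{itemize}
\end{cor}

In particular, an open disc together with a subset of its boundary that is not $\sigma$-compact is a convex set which is not the domain of any subdifferential.

\begin{BBB}
Let $G\subset\Sp^2$ be nearly convex and $\sigma$-compact, and let $S=G\setminus\inter G$. The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is the spherical image of a convex surface of class $C^\infty$,
\item[(b)] $S$ is covered by countably many smooth curves lying in $\overline G$,
\item[(c)] $S$ is a countable union of compact sets, each of which is thin or is contained in a regular arc in $\overline G$.
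\end{itemize}
\end{BBB}

We prove Theorem A and its corollary in Section \ref{sec-gen}, and Theorem B in Section \ref{sec-smooth}.

\begin{remark}
Condition (b) is strictly stronger than the condition used in \cite{H}, that $G$ be the image of a smooth map on some manifold. An example is given in the Appendix. We do not know the analogue of Theorem B for $d\ge3$, and we do not treat the classes $C^k$ with $2\le k<\infty$.
\end{remark}

\noindent\textbf{Notation.}
\begin{tabbing}
$\inter$, $\ri$, $\conv$ \hspace{1.2cm} \= interior, relative interior and convex hull,\\
$\ext K$, $\rec K$ \> the extreme points and the recession cone of $K$,\\
$h_K$ \> the support function of $K$,\\
$P^\circ$ \> the polar cone of $P$,\\
$B_r$ \> the closed ball of radius $r$ about the origin,\\
$\chi$ \> the function equal to $t^2e^{-1/t}$ for $t>0$ and to $0$ for $t\le0$,\\
$\rho$ \> a fixed $C^\infty$ function with $\rho(v)=\max(v,0)$ for $|v|\ge1$\\
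\> and $\rho''>0$ on $(-1,1)$.
\end{tabbing}
Note that $\chi$ is $C^\infty$, that $\chi',\chi''>0$ on $(0,\infty)$, and that all derivatives of $\chi$ are $O(1+t^2)$.

\subsection{Related works}
The necessity of the conditions in Theorem A is classical in substance \cite{Wu,R}, and for monotone operators near convexity is due to Minty \cite{Mi}. The new part is the converse. Our starting point there is the outer parallel body of a cone, which is the hypersurface used for closed images in \cite{H}.

Several of our tools are borrowed. The series \eqref{Psi}, a smooth convex function with a prescribed zero set, is the device of Azagra and Ferrera \cite{AF}. The smoothing of strongly convex functions in Lemma \ref{lem-smooth} is in the spirit of Greene and Wu \cite{GW}. Regularized maxima and convex smoothing with a prescribed contact set appear in Azagra \cite{Az} and Ghomi \cite{Gh}. Thin sets enter through the quantitative Sard theorem, see Yomdin \cite{Y}, and the way we realize them, by spending a summable amount of room on each gap, goes back to the description of critical values by Bates and Norton \cite{BN}. What has to be added is that convexity forces every boundary normal to persist along a whole ray, so that the constructions for different parts of the image interact at infinity.

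\section{The general problem}\label{sec-gen}

We shall use without comment the following facts from \cite[Theorems 8.7, 23.4 and Corollaries 14.2.1, 23.7.1]{R}. If $P=(\rec K)^\circ$, then
\begin{equation}\label{basic}
\Sp^d\cap\ri P\subset G(K)\subset P .
\end{equation}
If $K=\{\Phi\le c\}$ with $\Phi$ convex and $\inf\Phi<c$, then $\p K=\{\Phi=c\}$. The outer normals at a point of $\p K$ are the positive multiples of the subgradients of $\Phi$ there, and $\rec K$ consists of the directions along which $\Phi$ is non-increasing.

\begin{example}(Two cylinders)
The surface $x_1^2+x_2^2+\chi(x_3)=1$ has a closed hemisphere as its image. Each normal on the equator is attained along a vertical ray. If we add $e^{x_3}$ to the left hand side, these rays are cut away, and the image becomes the open hemisphere. Below we add a term which vanishes on some of the rays and cuts away the others.
\end{example}

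\subsection{Cutting away normals}
Let $P\subset\R^{d+1}$ be a closed convex cone with non-empty interior. For $\xi\in\p P$ put $N(\xi)=P^\circ\cap\xi^\perp$, which is a non-trivial cone.

\begin{lem}[Cutting lemma]\label{lem-cut}
Let $\Phi$ be a convex function on $\R^{d+1}$ with all subgradients in $P$ and with $\inf \Phi<1$. Set $K=\{\Phi\le1\}$. Suppose that $\Phi$ is $C^1$ on an open set $O$, and that $S\subset\Sp^d\cap\p P$ is $\sigma$-compact. Assume that for each $\xi\in S$ the set
$$O_\xi=\{X\in O\cap\p K:\ \na\Phi(X)=|\na\Phi(X)|\,\xi\}$$
is non-empty, convex, and satisfies $O_\xi+N(\xi)\subset O_\xi$. Then there is a $C^\infty$ convex function $\Psi\ge0$ such that
\begin{itemize}
\item[(i)] $\na\Psi\in\inter P$ and $D^2\Psi>0$ wherever $\Psi>0$,
\item[(ii)] $\{\Psi=0\}\cap\p K$ is contained in $\bigcup_{\xi\in S}O_\xi$ and meets each $O_\xi$,
\item[(iii)] $\widetilde K=\{\Phi+\Psi\le1\}$ has spherical image $(\Sp^d\cap\inter P)\cup S$.
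\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The points to be kept.}
Write $S$ and $O$ as increasing unions of compact sets $S_m$ and $O^m$, and let $\nu=\na\Phi/|\na\Phi|$ on $O\cap\p K$. The set $Y_m=\{X\in O^m\cap\p K:\nu(X)\in S_m\}$ is compact. Choose $y_m\ge0$ with $Y_m\subset B_{y_m}$, and put
$$A_m=\{X+v:\ X\in Y_m,\ v\in N(\nu(X)),\ |v|=m(1+y_m)\}.$$
This is a compact subset of $\bigcup O_\xi$ whose points have norm at least $m$. Fix $X_0$ with $\Phi(X_0)<1$. Then $A=\{X_0\}\cup\bigcup A_m$ is closed and meets each $O_\xi$.

Let $Z$ be the closed convex hull of $A+P^\circ$. Since $\Phi$ is non-increasing along $P^\circ$, we have $Z\subset K$. Given a unit vector $\xi\in\inter P$, there is $c>0$ with $\la v,\xi\ra\le-c|v|$ on $P^\circ$. Hence $\la\cdot,\xi\ra\le0$ on $A_m$ for $m\ge1/c$. It follows that $h_Z$ is finite on $\inter P$, that $\rec Z=P^\circ$, and that $Z$ contains no line.

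\smallskip
\textbf{Step 2.} \emph{The set $Z\cap\p K$.}
Suppose that $X\in Z$ is exposed by a vector $\xi$. The caps $Z\cap\{\la\cdot,\xi\ra\ge h_Z(\xi)-\e\}$ are compact and shrink to $X$. Each of them meets $A$, because $h_Z(\xi)=\sup_A\la\cdot,\xi\ra$. Thus $X\in A$. By the theorems of Straszewicz and Klee \cite[Theorems 18.6 and 18.5]{R} we get $\ext Z\subset A$ and $Z=\conv A+P^\circ$.

Now let $X\in Z\cap\p K$, and let $\xi$ be an outer unit normal of $K$ at $X$. Write $X=\sum\lambda_iX_i+v$ as a convex combination of points $X_i\in A$ with positive weights, plus a vector $v\in P^\circ$. Then $\la v,\xi\ra=0$, and all $X_i$ lie on the support hyperplane with normal $\xi$. In particular $X_i\ne X_0$. At the other points of $A$ the normal of $K$ is unique and belongs to $S$. Therefore $\xi\in S$ and $X_i\in O_\xi$, and our assumption gives $X\in O_\xi$.

\smallskip
\textbf{Step 3.} \emph{The function $\Psi$.}
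Take a sequence $\xi_k$ dense in $\Sp^d\cap\inter P$ and define
\begin{equation}\label{Psi}
\Psi(X)=\sum_{k\ge1}\frac{2^{-k}}{1+h_Z(\xi_k)^2}\,\chi\big(\la X,\xi_k\ra-h_Z(\xi_k)\big).
\end{equation}
The series converges locally uniformly with all its derivatives, and $\Psi=0$ on $Z$. If $X\notin Z$, then $\la X,\xi\ra>h_Z(\xi)$ for some $\xi\in P$. By convexity of $h_Z$ we can move $\xi$ into $\inter P$, where $h_Z$ is continuous. So the $\xi_k$ whose terms are positive at $X$ span $\R^{d+1}$. This proves that $\{\Psi=0\}=Z$, and gives (i) and (ii).

The set $\widetilde K$ contains $Z$, and $X_0$ is an interior point of it. Along a direction $v\notin P^\circ$ some term of $\Psi$ grows quadratically, while $\Phi$ has an affine minorant. Hence $\rec\widetilde K=P^\circ$, and by \eqref{basic} all of $\Sp^d\cap\inter P$ is attained. At a point of $\p\widetilde K$ where $\Psi>0$, every subgradient of $\Phi+\Psi$ lies in $P+\inter P=\inter P$. The remaining points of $\p\widetilde K$ form the set $Z\cap\p K$. There $\na\Psi=0$, and by (ii) the normals fill exactly $S$.
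\end{proof}

\subsection{Proofs of the general results}

\begin{proof}[Proof of Theorem A]
Every image is nearly convex by \eqref{basic}. It is $\sigma$-compact, since the unit normals at the points of $\p K\cap B_m$ form a compact set.

Conversely, let $G$ be nearly convex and $\sigma$-compact. Taking a product with $P^\perp$ at the end, we may work in the linear span of $P$ and assume that $\inter P\neq\emptyset$. The function $\Phi=\dist(\cdot,P^\circ)^2$ is convex and $C^{1,1}$, and its gradient is twice the nearest point projection onto $P$. With $O=\R^{d+1}$ we have $O_\xi=\xi+N(\xi)$. Lemma \ref{lem-cut}, applied to $S=G\cap\p P$, gives a locally $C^{1,1}$ hypersurface with image $G$.

Suppose next that $\p K$ is real analytic and that $\xi\in G(K)\setminus\ri P$. There is $v\in P^\circ\setminus P^\perp$ with $\la v,\xi\ra=0$, so $\p K$ contains a ray of direction $v$. By analyticity it contains the whole line. Then $\pm v\in P^\circ$, that is $v\in P^\perp$, which is a contradiction.

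Finally, let $\xi_k$ be dense in $\Sp^d\cap\ri P$. The function $\Phi(X)=\sum_{k\ge1}2^{-k}e^{\la X,\xi_k\ra}$ is real analytic and convex, with $\Phi(0)=1$ and $\na\Phi\in\ri P$. The recession cone of $\{\Phi\le2\}$ is $P^\circ$, and so the image of this set is $\Sp^d\cap\ri P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sub}]
Domains and ranges are interchanged by passing to the conjugate function, or to the inverse operator. Subdifferentials are maximal monotone \cite[Corollary 31.5.2]{R}, so (b) implies (c). The domain of a maximal monotone operator on $\R^d$ is nearly convex by Minty's theorem \cite{Mi}. It is $\sigma$-compact, being the projection of a closed graph. So (c) implies (a).

Assume (a), and let $G$ be the radial projection of $D\times\{-1\}$ to $\Sp^d$. It is $\sigma$-compact, and it is nearly convex by \cite[Corollary 6.8.1]{R}. Take $K$ with $G(K)=G$. All normals of $K$ point strictly downwards, so $K$ is the epigraph of a proper lower semicontinuous convex function $f$. The vector $(p,-1)$ is a normal of $K$ exactly when $p$ is a subgradient of $f$ at some point. Hence the range of $\p f$ is $D$.
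\end{proof}

\section{Smooth surfaces}\label{sec-smooth}

The main case of Theorem B is the one where $P$ has interior points and contains no line. After a rotation $P$ is then the cone over $C\times\{-1\}$, where $C\subset\R^2$ is a compact convex set with non-empty interior. The surfaces in question are graphs of convex functions on $\R^2$, and the spherical image becomes the gradient image. We fix such a set $C$ until the end of subsection \ref{subsec-edges}.

Let $h=h_C$. For $n\ne0$ let $F(n)=\{p\in C:\la p,n\ra=h(n)\}$, and let $N(p)$ be the cone of outer normals of $C$ at $p\in\p C$. An \emph{edge} is a set $F(n)$ which is not a single point. There are countably many edges, and their lengths have finite sum. The set $\ext C$ is closed. An extreme point $p$ is either \emph{exposed}, meaning that $F(n)=\{p\}$ for some $n$, or else it is an endpoint of exactly one edge and $N(p)$ is a ray.

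\subsection{Profiles and smoothing}
Denote by $\cC$ the class of convex functions on $\R^2$ with all subgradients in $C$. Equivalently, $f(x+v)\le f(x)+h(v)$ for all $x,v$. For $f\in\cC$ and $n\neq0$ the \emph{profile}
$$f^n(x)=\lim_{R\to\infty}\big(f(x+Rn)-Rh(n)\big)\in[-\infty,\infty)$$
exists as a non-increasing limit.

Given $p\in\p C$, we call a set $Y\subset\R^2$ \emph{$p$-stable} if it is convex and $Y+N(p)\subset Y$. Intersections of $p$-stable sets are $p$-stable. If $f\in\cC$ and $\ell$ is an affine function of slope $p$, then $f-\ell$ is non-increasing along $N(p)$. Consequently
\begin{equation}\label{stable}
\{f<\ell\}\quad\text{and}\quad\{x:\ p\in\p f(x)\}\quad\text{are $p$-stable.}
\end{equation}

\begin{lem}\label{lem-profile}
Let $\cL$ be a non-empty family of affine functions with slopes in $C$, such that $\{\ell\in\cL:\ell(0)\ge-M\}$ is compact for every $M$. Then $f=\max\cL$ belongs to $\cC$, and
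$$f^n(x)=\max\{\ell(x):\ \ell\in\cL,\ \na\ell\in F(n)\},$$
where $\max\emptyset=-\infty$.
\end{lem}

\begin{proof}
Only the inequality $\le$ needs proof, and we may assume that $f^n(x)$ is finite. Let $\ell_R\in\cL$ attain the maximum at $x+Rn$. Then
$$\ell_R(x)-R\big(h(n)-\la\na\ell_R,n\ra\big)\ge f^n(x).$$
So the $\ell_R$ stay in a compact subset of $\cL$. Any limit $\ell$ as $R\to\infty$ has $\na\ell\in F(n)$ and $\ell(x)\ge f^n(x)$.
\end{proof}

The next lemma shows that smoothness has to be arranged only near suitable parts of the faces.

\begin{lem}\label{lem-smooth}
Let $f\in\cC$ be $C^\infty$ on an open set $O$, and let $S\subset\p C$ be $\sigma$-compact. Assume that for each $p\in S$ the set $O_p=\{x\in O:\na f(x)=p\}$ is non-empty and $p$-stable. Then there is a $C^\infty$ convex function $g$ with
$$\na g(\R^2)=\inter C\cup S .$$
Moreover, $g$ and $f$ have the same support function of slope $p$ for each $p\in S$, and $g^n=f^n$ whenever $f^n$ is finite.
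\end{lem}

Here, and in what follows, a support function of slope $p$ of a convex function is an affine minorant of slope $p$ which touches it.

\begin{proof}
Apply Lemma \ref{lem-cut} to $\Phi(x,z)=1+f(x)-z$ and the open set $O\times\R$. The hypothesis holds, since the cone $N(\xi)$ for $\xi$ parallel to $(p,-1)$ is $\{(n,\la p,n\ra):n\in N(p)\}$. As $\Psi$ is non-increasing in $z$, the set $\widetilde K$ is the epigraph of a function $\tilde f\in\cC$, determined by
\begin{equation}\label{implicit}
\tilde f(x)=f(x)+\Psi(x,\tilde f(x)).
\end{equation}
The range of $\p\tilde f$ is $\inter C\cup S$. Let $V=\{\tilde f>f\}$. The complement of $V$ lies in $\bigcup O_p$ and meets each $O_p$, and on it $\tilde f$ and $f$ have the same value and gradient. By the implicit function theorem $\tilde f$ is smooth on $O$.

On $V$ all subgradients of $\tilde f$ lie in $\inter C$. Also, $\tilde f$ is locally strongly convex on $V$. Indeed, near a point of the graph over $V$ the function $\Phi+\Psi$ is strongly convex, Lipschitz, and decreasing in $z$. So the midpoint of two nearby points $(x,\tilde f(x))$ and $(x',\tilde f(x'))$ lies at height at least $c|x-x'|^2$ above the graph.

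If $f^n$ is finite, then \eqref{implicit} gives
$$0\le(\tilde f-f)(x+Rn)\le\Psi\big(x+Rn,\,f^n(x)+Rh(n)\big).$$
Each term of \eqref{Psi} decreases to $0$ along this ray, because $\xi_k\in\inter P$. Hence $\tilde f^n=f^n$.

It remains to remove the singularities, which lie in the closed set $\R^2\setminus O\subset V$. Cover this set by open discs $U_i$ whose concentric doubles $2U_i$ form a locally finite family in $\R^2$ and have closures in $V$. Let $\theta_i\ge0$ be smooth with $\{\theta_i>0\}=U_i$. With $\omega$ a standard mollifier on $B_1$, set
$$\e=\sum\e_i\theta_i,\qquad g(x)=\int\tilde f\big(x+\e(x)w\big)\,\omega(w)\,dw .$$
The function $g$ is smooth where $\e>0$. It is also smooth near the zeros of $\e$, since these lie in $O$. It equals $\tilde f$ outside $\bigcup U_i$, and in particular near $\R^2\setminus V$.

On $2U_i$ we have $D^2\tilde f\ge c_i\,\mathrm{Id}$ for some $c_i>0$, and the subgradients lie in a compact subset of $\inter C$. The gradient and the Hessian of $x\mapsto\tilde f(x+\e(x)w)$ are
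$$\na\tilde f+\la\na\tilde f,w\ra\na\e\qquad\text{and}\qquad (\mathrm{Id}+w\otimes\na\e)^TD^2\tilde f\,(\mathrm{Id}+w\otimes\na\e)+\la\na\tilde f,w\ra D^2\e .$$
We apply these formulas to mollifications of $\tilde f$ and pass to the limit. They show that $D^2g\ge0$ and $\na g\in\inter C$ on $\overline{U_i}$, provided $\e$ is small enough in $C^2(2U_i)$. By local finiteness we can choose the $\e_i>0$ so that this holds for every $i$, and so that $\e(x)\to0$ as $|x|\to\infty$.

Then $g$ is convex, $g-\tilde f\to0$ at infinity, and $\na g(\R^2)\cap\p C=S$. For $p\in\inter C$ the function $\tilde f-\la\cdot,p\ra$ tends to $+\infty$ at infinity. Hence so does $g-\la\cdot,p\ra$, and $p$ is attained by $\na g$.
\end{proof}

\subsection{Local models}

\begin{defn}\label{def-model}
A \emph{model} for a non-empty compact set $E\subset\ext C$ consists of a compact family $\cL$ of affine functions with slopes in $C$, an open set $W$, and a compact set $A\subset W$, such that $\varphi=\max\cL$ satisfies the following.
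\begin{itemize}
\item[(M1)] $\varphi$ is $C^\infty$ on $W$, and for each $p\in E$ the set $W_p=\{x\in W:\na\varphi(x)=p\}$ is $p$-stable and meets $A$.
\item[(M2)] Let $\ell_p$ be the support function of $\varphi$ of slope $p\in E$. Every member of $\cL$ with slope on $\p C$ is a convex combination of two of the functions $\ell_p$.
\end{itemize}
\end{defn}

In particular, the members of $\cL$ whose slopes are extreme points are exactly the $\ell_p$, $p\in E$.

\begin{lem}\label{lem-model}
Let $E\subset\ext C$ be a compact set which is thin or lies on a regular arc in $C$. Then $E$ is a finite union of compact sets having models.
\end{lem}

\begin{proof}
By compactness it is enough to treat the part of $E$ in a small closed neighbourhood of one of its points $p_0$. We rotate so that the vertical line through $p_0$ meets $\inter C$ below $p_0$. Over a compact interval $J$ in the interior of its horizontal projection, $C$ is given by $\beta_-(t)\le p_2\le\beta(t)$. Here $\beta$ is concave and Lipschitz, and $\beta-\beta_-\ge b>0$. We may assume that $E=\{(t,\beta(t)):t\in T\}$ with $T\subset\inter J$ compact. In this proof points of the plane are written as $(x,y)$.

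\smallskip
\textbf{Case 1.} \emph{$E$ lies on a regular arc.}
The arc is tangent to the support line at $p_0$, which is not vertical. After shrinking $J$ and $E$, it is the graph of a smooth function $\gamma$ with $\beta_-<\gamma\le\beta$ on $J$. Subtracting a small smooth non-negative function which vanishes exactly on $T$, we may assume that $(t,\gamma(t))\in\inter C$ for $t\in J\setminus T$. Let
$$\cL=\{\,xt+y\gamma(t)-t^2/2:\ t\in J\,\}.$$
Let $W$ be the set of points with $y>0$ at which the maximum over $t$ is attained at a unique point, interior to $J$, with $y\gamma''(t)<1$. This set is open, and on it $\varphi$ is smooth with $\na\varphi=(t,\gamma(t))$.

For $s\in T$ and $p=(s,\gamma(s))$, the cone $N(p)$ is spanned by $(-\gamma'(s),1)$, and $\gamma$ lies below its tangent line at $s$. If $y>0$ and $x+y\gamma'(s)=s$, then
$$\big[xt+y\gamma(t)-t^2/2\big]-\big[xs+y\gamma(s)-s^2/2\big]\le-(t-s)^2/2 .$$
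Hence $W_p$ is precisely the ray $\{y>0,\ x+y\gamma'(s)=s\}$. We take $A=\{(s-\gamma'(s),1):s\in T\}$. Then (M1) holds, and (M2) is clear.

\smallskip
\textbf{Case 2.} \emph{$E$ is thin.}
Then $T$ is thin, and in particular it has measure zero. Consider the bounded components $I$ of $\R\setminus T$, which we call gaps. If $T$ is covered by $N$ intervals of length $\e$, then at most $N$ gaps are longer than $\e$. So the $j$-th longest gap has length $O(j^{-k})$ for every $k$. Giving it the weight $\delta_I=j^{-2}$, we get
\begin{equation}\label{gaps}
\sum_I\delta_I<\infty,\qquad\sum_I|I|\,\delta_I^{-k}<\infty\quad\text{for all }k .
\end{equation}
Let $\mu_I$ be the slope of the chord of $\beta$ over $I$. We write $I'<I$ when $I'$ is to the left of $I$, and put
$$x_I=\delta_I+\sum_{I'<I}2\delta_{I'},\qquad u_I=x+\mu_Iy-x_I,\qquad\delta_I(y)=\delta_Ie^{-\kappa y},$$
where $\kappa>0$ is small. Let $p_*$ be the leftmost point of $E$, and define
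$$\phi(x,y)=\la p_*,(x,y)\ra+\sum_I|I|\,\delta_I(y)\,\rho\big(u_I/\delta_I(y)\big).$$
The function $(u,\delta)\mapsto\delta\rho(u/\delta)$ is convex. Its derivative in $\delta$ is $\tau(u/\delta)$, where $\tau(v)=\rho(v)-v\rho'(v)\in[0,\rho(0)]$. Since $\delta_I(y)$ is convex, so is $\phi$. On bounded sets the derivatives of order $k\geq1$ of the term with index $I$ are $O(|I|\delta_I^{1-k})$. Thus $\phi\in C^\infty(\R^2)$ by \eqref{gaps}.

For $p=(t,\beta(t))\in E$ let
$$\ell_p=\la p_*,\cdot\ra+\sum_{I\text{ left of }t}|I|\,u_I .$$
This affine function has slope $p$, because $T$ is null and $\beta$ is Lipschitz. It depends continuously on $p$, and it is tangent to $\phi$ at the point $a_p=(\sum_{I\text{ left of }t}2\delta_I,\,0)$.

If $y\ge0$ and $I'<I$, then $\mu_{I'}\ge\mu_I$ gives $u_{I'}-u_I\ge\delta_I(y)+\delta_{I'}(y)$. Hence a point $(x_0,y_0)$ with $y_0\ge0$ lies in at most one of the strips $\{|u_I|<\delta_I(y)\}$. If it lies in none, the gaps with $u_I>0$ form an initial segment, and the tangent function of $\phi$ there is one of the $\ell_p$. If it lies in the strip of a gap $I$, whose ends correspond to $p,q\in E$, the tangent function is
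\begin{equation}\label{tangent}
(1-\rho'(v))\,\ell_p+\rho'(v)\,\ell_q+|I|\,\tau(v)\,\delta_I(y_0)\big(1-\kappa(y-y_0)\big),\qquad v=\frac{u_I(x_0,y_0)}{\delta_I(y_0)} .
\end{equation}
Its slope is a point of the chord $[p,q]$ moved down by $\kappa|I|\tau(v)\delta_I(y_0)>0$. The chord lies at height at least $b$ above $\beta_-$. So for small $\kappa$ this slope is in $\inter C$.

Let $\cL$ be the closure of the family of tangent functions of $\phi$ at points with $y\geq0$. It is compact. The last term of \eqref{tangent} tends to zero as $y_0\to\infty$, as $|v|\to1$, or as $|I|\to0$. Therefore the new members of $\cL$ are convex combinations of two of the $\ell_p$, and (M2) holds. On $W=\{y>0\}$ we have $\varphi=\phi$. The non-zero vectors of $N(p)$, $p\in E$, point into $W$, and $W_p$ is $p$-stable by \eqref{stable}. Finally, the set $A=\{a_p+n:\ p\in E,\ n\in N(p),\ n_2=1\}$ is compact and meets each $W_p$.
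\end{proof}

\subsection{Gluing the models}
We combine countably many models by taking their maximum, after pushing each one far below its predecessors. An exposed point is then attained far along its ray, where the earlier models have dropped out. This can fail for a non-exposed point, and such points get an extra affine function.

\begin{prop}\label{prop-glue}
Let $S_0=\bigcup_{m\ge1}E_m\subset\ext C$, where each $E_m$ has a model, and assume that $S_0$ contains the endpoints of all edges. Then there is a $C^\infty$ convex function $f_1$ with $\na f_1(\R^2)=\inter C\cup S_0$. If $L_p$ denotes its support function of slope $p\in S_0$, then
\begin{equation}\label{wedge}
f_1^n=\max(L_p,L_q)\qquad\text{whenever $F(n)=[p,q]$ is an edge.}
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The maximum.}
Let $\cL_m,W^m,A_m,\varphi_m,\ell_{m,p}$ be the data of the model for $E_m$. Subtracting constants successively, we arrange that
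\begin{equation}\label{levels}
\varphi_j(0)\le-j,\qquad\varphi_j<\varphi_m-1\ \text{ on }A_m\quad\text{for all }j>m .
\end{equation}
For $p\in S_0$ let $m(p)$ be the least $m$ with $p\in E_m$. By \eqref{levels},
\begin{equation}\label{lower}
\ell_{j,p}<\ell_{m(p),p}-1\qquad\text{if }p\in E_j\text{ and }j>m(p).
\end{equation}

Call $p\in S_0$ \emph{bad} if it is not exposed and the other endpoint $p'$ of its edge has $m(p')<m(p)$. Let $Q_m$ be the set of bad points with $m(p)=m$. Distinct bad points have distinct edges, and the lengths of the edges are summable. So every accumulation point of $Q_m$ lies in $E_1\cup\dots\cup E_{m-1}$. In particular each point of $Q_m$ is isolated in $\overline{Q_m}\subset E_m$. Set
$$\cL_m^+=\{\ell_{m,p}+\tfrac12:\ p\in\overline{Q_m}\},\qquad\cL=\bigcup_m(\cL_m\cup\cL_m^+),\qquad f=\max\cL .$$
Lemma \ref{lem-profile} applies to $\cL$ and to its closed subfamilies.

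Put $L_p=\ell_{m(p),p}+\frac12$ if $p$ is bad, and $L_p=\ell_{m(p),p}$ otherwise. Then $L_p\in\cL$, and by \eqref{lower} every other member of $\cL$ with slope $p$ is at most $L_p-\frac12$. By (M2) and Lemma \ref{lem-profile}, $f^n=\max(L_p,L_q)$ for every edge $F(n)=[p,q]$.

Let $g_m$ be the maximum of all the families above except $\cL_m$. For a bad point $p$ let $g^p$ be the maximum of the closed family $\cL\setminus\{L_p\}$. The function $f$ is smooth on the open set
$$O=\bigcup_m\big(W^m\cap\{g_m<\varphi_m\}\big)\ \cup\bigcup_{p\text{ bad}}\{g^p<L_p\}.$$
Suppose that $x\in O$ and $\na f(x)=p\in S_0$. A member of $\cL$ attaining the maximum at $x$ has slope $p$, so it is $L_p$. It follows that
$$O_p=\{g^p<L_p\}\ \text{ if $p$ is bad},\qquad O_p=W^{m}_p\cap\{g_{m}<L_p\},\ \ m=m(p),\ \text{ otherwise}.$$
These sets are $p$-stable by (M1) and \eqref{stable}. We check that they are non-empty.

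\smallskip
\textbf{Step 2.} \emph{Points which are not bad.}
Let $m=m(p)$ and take $a\in A_m\cap W^m_p$. If $p$ is exposed choose $n$ with $F(n)=\{p\}$. Otherwise let $F(n)=[p,p']$ be its edge, so that $m(p')\ge m$.

In both cases $F(n)$ is disjoint from $E_j$ for $j<m$. It is also disjoint from $\overline{Q_m}$. Indeed, the accumulation points of $Q_m$ lie in the earlier sets, $p$ is not bad, and $p'\in Q_m$ would mean $m(p)<m$. By (M2), the affine functions which define $g_m$ and have slope in $F(n)$ therefore come from indices $j>m$. By \eqref{levels} their values at $a$ are less than $L_p(a)-\frac12$. Lemma \ref{lem-profile} gives $g_m^n(a)<L_p(a)$, and so $a+Rn\in O_p$ for large $R$.

\smallskip
\textbf{Step 3.} \emph{Bad points.}
Let $F(n)=[p,p']$ be the edge of $p$, and choose $x$ with $L_p(x)>L_{p'}(x)$. By (M2), a member of $\cL\setminus\{L_p\}$ with slope in $F(n)$ is at most $\max(L_p-\frac12,L_{p'})$. Hence $(g^p)^n(x)<L_p(x)$, and $x+Rn\in O_p$ for large $R$.

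Lemma \ref{lem-smooth}, applied to $f$, $O$ and $S_0$, now produces $f_1$.
\end{proof}

\subsection{Filling in the edges}\label{subsec-edges}

\begin{prop}\label{prop-main}
Let $S\subset\p C$ be a countable union of compact sets, each of which is thin or lies on a regular arc in $C$. Then there is a $C^\infty$ convex function on $\R^2$ with gradient image $\inter C\cup S$.
\end{prop}

\begin{proof}
Let $S_0$ consist of $S\cap\ext C$, the endpoints of all edges, and one arbitrary extreme point. Single points are thin, so by Lemma \ref{lem-model} we can apply Proposition \ref{prop-glue} to $S_0$, repeating some of the sets $E_m$ if necessary. Let $f_1$ and $L_p$ be as there. For each $p\in S_0$ fix a point $a_p$ with $\na f_1(a_p)=p$. Since $f_1$ is differentiable,
\begin{equation}\label{strict}
L_q(x)<f_1(x)\qquad\text{whenever }q\in S_0\text{ and }\na f_1(x)\ne q .
\end{equation}

Enumerate the edges as $e_k=[p_k,q_k]=F(n_k)$, and put
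$$u_k=L_{q_k}-L_{p_k},\qquad w_k=\max(L_{p_k},L_{q_k}),\qquad\psi_k=L_{p_k}+\delta_k\,\rho(u_k/\delta_k).$$
The function $\psi_k$ is a rounding of the wedge $w_k$. It is the maximum of a compact family of affine functions with slopes in $e_k$, in which the members of slopes $p_k$ and $q_k$ are $L_{p_k}$ and $L_{q_k}$. Consider the closed sets
$$D_k=\{|u_k|\le\delta_k\}\cap\{\psi_k\ge f_1\}.$$
By \eqref{strict}, $f_1>w_k$ on the line $\{u_k=0\}$. So we can take $\delta_k>0$ so small that $D_k$ misses $B_k$ and the two points $a_{p_k}$, $a_{q_k}$. The family $\{D_k\}$ is then locally finite, and $\psi_k\le f_1$ outside $D_k$.

Let $f\in\cC$ be the maximum of $f_1$ and all the $\psi_k$, and let $g_k\in\cC$ be the same maximum with $\psi_k$ omitted. The function $f$ is smooth on the open set
$$O=\Big(\R^2\setminus\bigcup_kD_k\Big)\cup\bigcup_k\{g_k<\psi_k\}.$$
On the first part $f=f_1$. On $\{g_k<\psi_k\}$ we have $f=\psi_k>w_k$, and so $\na f\in\ri e_k$. Every point of $S$ lies in $S_0$ or in some $\ri e_k$. We verify the hypothesis of Lemma \ref{lem-smooth} in these two cases, which will finish the proof.

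\smallskip
\textbf{Case 1.} \emph{$p\in\ri e_k$.}
The set $\{\na\psi_k=p\}$ is a line parallel to $n_k$, on which $\psi_k$ equals an affine function $\ell$ of slope $p$ with $\ell>w_k$. The set $O_p$ is the intersection of this line with $\{g_k<\ell\}$, so it is $p$-stable.

By \eqref{wedge} there is a point $x$ on the line with $f_1(x)<\ell(x)$. For all but finitely many $j$ we have $\psi_j(x)\le f_1(x)$, and then $\psi_j-\ell\le f_1(x)-\ell(x)<0$ on the whole ray $x+\R_+n_k$. For each remaining $j\ne k$, the edges $e_j$ and $e_k$ share at most an endpoint. Lemma \ref{lem-profile} then gives $\psi_j^{n_k}(x)\le w_k(x)<\ell(x)$. Hence $x+Rn_k\in O_p$ for large $R$.

\smallskip
\textbf{Case 2.} \emph{$p\in S_0$.}
Here $O_p=\bigcap_k(\Pi\setminus D_k)$, where $\Pi=\{\na f_1=p\}$ is $p$-stable and $f_1=L_p$ on $\Pi$. If $p\notin e_k$, then \eqref{strict} gives
$$\Pi\setminus D_k=\Pi\cap\{\psi_k<L_p\}.$$
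If $p=p_k$, then $u_k<0$ and $\psi_k\ge f_1$ on $\Pi$, so that
$$\Pi\setminus D_k=\Pi\cap\{u_k<-\delta_k\},$$
and symmetrically if $p=q_k$. All these sets are $p$-stable, and hence so is $O_p$.

Choose $n$ with $F(n)=\{p\}$ if $p$ is exposed, and otherwise let $F(n)=[p,p']$ be the edge of $p$. The ray $a_p+\R_+n$ misses every $D_k$ which does not contain $a_p$. Consider one of the finitely many $k$ with $a_p\in D_k$. By the choice of $\delta_k$ we have $p\notin e_k$. Then $e_k\cap F(n)$ is empty or equals $\{p'\}$. So $\psi_k^n(a_p)$ is either $-\infty$ or $L_{p'}(a_p)$, and by \eqref{strict} it is less than $L_p(a_p)$. The ray thus eventually leaves $D_k$, and $O_p\neq\emptyset$.
\end{proof}

\subsection{Smooth curves and the conclusion}

\begin{lem}\label{lem-curve}
The image of a smooth curve $c$ is a countable union of thin compact sets and of regular arcs in $c(\R)$.
\end{lem}

\begin{proof}
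The open set $\{c'\neq0\}$ is covered by countably many compact intervals which give regular arcs. The zeros of $c'$ of finite order are isolated, so there are countably many of them.

Let $\Sigma$ be the set of zeros of $c'$ of infinite order in a compact interval, and fix $k$. By Taylor's formula, an interval of length $\delta$ which meets $\Sigma$ is mapped into a ball of radius $O(\delta^k)$. So the compact set $c(\Sigma)$ is covered by $O(\e^{-1/k})$ balls of radius $\e$. As $k$ is arbitrary, it is thin.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $P$ contains a line or has empty interior. Then $\overline G\setminus\inter G$ is a finite union of points and arcs of great circles, so (b) and (c) hold. The problem is invariant under linear maps, which allows us to assume that $P=\R^a\times\R_+^b\times\{0\}^{3-a-b}$. On the span of $P$ consider
$$\Phi=\sum_{i\le a}X_i^2+\sum_{a<i\le a+b}\chi(X_i).$$
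Every non-zero vector of $P$ is a positive multiple of $\na\Phi$ at some point of $\{\Phi=1\}$. Lemma \ref{lem-cut}, with $O$ the whole span, removes the normals which are not in $G$. Taking the product with $P^\perp$ we obtain (a).

In the remaining case we pass to the set $C$ by central projection. This is a diffeomorphism near $\overline G$, so it preserves (b) and (c). A smooth convex surface with image $G$ is the graph of a smooth function $f\in\cC$ with $\na f(\R^2)=\inter C\cup S$, and conversely.

Assume (a), and let $p=\na f(x)\in S$. By \eqref{stable}, $\na f=p$ along a ray issuing from $x$, and this ray meets all large circles about the origin. Hence $S$ is covered by the smooth curves
$$\theta\mapsto\na f(r\cos\theta,r\sin\theta),\qquad r=1,2,\dots,$$
which lie in $C$. This is (b). Since $S$ is $\sigma$-compact, Lemma \ref{lem-curve} shows that (b) implies (c). Finally, (c) implies (a) by Proposition \ref{prop-main}.
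\end{proof}

\appendix

\section{Non-existence of smooth surfaces}

We illustrate Theorem B for closed images. As above, we identify such an image with a compact convex set $C\subset\R^2$ with non-empty interior.

\begin{cor}\label{cor-dense}
If $C$ is the spherical image of a $C^\infty$ convex surface, then $\p C$ is a $C^\infty$ submanifold near each point of a dense open subset of $\p C$.
\end{cor}

\begin{proof}
By Theorem B(c) and Baire's theorem, every arc of $\p C$ has a subarc contained in a thin set or in a regular arc. The first alternative is impossible.
\end{proof}

\begin{example}(Cantor polygons)
The condition of Corollary \ref{cor-dense} is not sufficient. Let $E$ be a Cantor set on a circle and let $C=\conv E$. Then $\p C\setminus E$ is a countable union of open segments, and it is dense in $\p C$. If $E$ is thin, then $C$ is attained by a smooth surface.

If $E$ is a middle-thirds Cantor set on an arc, it is not. Otherwise Baire's theorem would place a non-empty relatively open part of $E$ in a thin set or on a regular arc in $C$. But such a part has positive dimension. It also contains corners of $C$, through which no regular arc in $C$ can pass.
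\end{example}

\begin{example}(A smooth image which is not attained)
Let $t_k$, $k\ge1$, be distinct and dense in $(-1,1)$, and set
$$\beta(t)=-6t^2+\sum_k2^{-k^2}\max(t-t_k,0)^3,\qquad C=\{(t,z):\ |t|\le1,\ -20\le z\le\beta(t)\}.$$
The function $\beta$ is concave on $[-1,1]$, and its third derivative jumps at each $t_k$. By Corollary \ref{cor-dense}, $C$ is not the spherical image of a smooth surface.

On the other hand, let $\sigma:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ on $[0.1,0.2]$ and to $1$ on $[0.6,0.7]$. The function
$$H(t,s)=-6t^2+\sum_k2^{-k^2}\sigma(10^ks)\,(t-t_k)^3$$
is $C^\infty$, and $-20\le H(t,s)\le\beta(t)$ for $|t|\le1$. Given $t$, we can choose the decimal digits of $s$ so that $\sigma(10^ks)$ equals $1$ when $t>t_k$ and $0$ otherwise. Then $H(t,s)=\beta(t)$. Hence $C$ is the image of $\R^3$ under the smooth map
$$(\theta,s,u)\mapsto\big(\sin\theta,\ -20+(H(\sin\theta,s)+20)\sin^2u\big).$$
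\end{example}

\begin{thebibliography}{99}

\bibitem{Az} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. 107 (2013), 799--824.

\bibitem{AF} D. Azagra and J. Ferrera, \emph{Every closed convex set is the set of minimizers of some $C^\infty$-smooth convex function}, Proc. Amer. Math. Soc. 130 (2002), 3687--3692.

\bibitem{BN} S. M. Bates and A. Norton, \emph{On sets of critical values in the real line}, Duke Math. J. 83 (1996), 399--413.

\bibitem{Bu} H. Busemann, \emph{Convex Surfaces}, Interscience, New York, 1958.

\bibitem{dCL} M. do Carmo and H. B. Lawson, \emph{Spherical images of convex surfaces}, Proc. Amer. Math. Soc. 31 (1972), 635--636.

\bibitem{Gh} M. Ghomi, \emph{Optimal smoothing for convex polytopes}, Bull. London Math. Soc. 36 (2004), 483--492.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

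\bibitem{H} J. A. Hoisington, \emph{A note on spherical images of convex hypersurfaces}, arXiv:2611.25499 (2026).

\bibitem{Mi} G. J. Minty, \emph{On the maximal domain of a ``monotone'' function}, Michigan Math. J. 8 (1961), 135--137.

\bibitem{MMW} S. M. Moffat, W. M. Moursi and X. Wang, \emph{Nearly convex sets: fine properties and domains or ranges of subdifferentials of convex functions}, Math. Program. 160 (2016), 193--223.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Wu} H. Wu, \emph{The spherical images of convex hypersurfaces}, J. Differential Geom. 9 (1974), 279--290.

\bibitem{Y} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
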